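\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{On the convergents of generalized Thue-Morse functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note returns to the work~\cite{BZ2} of Badziahin and Zorin on
the Laurent series $f_d(x)=\prod_{n=0}^\infty(1-x^{-d^n})$, $d\ge2$.
We give a short proof of their description of all the convergents of
$x^{-d+1}f_d(x)$. It rests on one observation: the partial quotients
of this series are polynomials in $x^d$ multiplied alternately by
$x-1$ and by $1+x+\cdots+x^{d-1}$. Their recurrence for the badly
approximable case follows from the same observation.
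\end{abstract}

\section{Introduction}

In order to prove that the Thue-Morse constant is not badly
approximable, Badziahin and Zorin~\cite{BZ1} computed the continued
fraction of an associated Laurent series. In~\cite{BZ2} they went on
to study the \emph{generalized Thue-Morse functions}
$$
f_d(x):=\prod_{n=0}^\infty(1-x^{-d^n})\in\QQ((x^{-1})),
$$
where $d\ge2$ is an integer. Splitting off the first factor of the
product gives
\begin{equation}\label{eq_func}
f_d(x)=(1-x^{-1})f_d(x^d).
\end{equation}
Continued fractions of such products had been considered earlier by
Allouche, Mend\`es France and van der Poorten~\cite{AMP,vdP}. The
main theorem of~\cite{BZ2} concerns three multiples of $f_d(x)$,
$$
g_d(x):=x^{-d+1}f_d(x),\qquad h_d(x):=x^{-1}f_d(x),\qquad
u_d(x):=(1-x^{-1})f_d(x).
$$
It says that, by means of the substitution $x\mapsto x^d$, the
convergents of $g_d(x)$ of even index come from convergents of
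$h_d(x)$, and those of odd index come from convergents of $u_d(x)$.
The precise statement is Theorem~\ref{th1} below.

The only earlier proof known to us is the original
one.\footnote{Our references to~\cite{BZ2} follow its arXiv version.}
It constructs two families of convergents of $g_d(x)$ and then shows
by induction that no convergent has been missed. This requires
following the degrees in three continued fractions at once, passing
back and forth between $h_d(x)$ and $u_d(x)$, and separating cases
according to the rate of approximation. Badziahin's later
paper~\cite{B} gives recurrences for a wider class of products; they
describe expansions whose partial quotients are linear.

In Section~\ref{sec_cf} we argue in the opposite direction and run
the continued fraction algorithm on $g_d(x)$ alone. Each step of the
algorithm interchanges the two factors of
$x^d-1=(x-1)(1+x+\cdots+x^{d-1})$, and this dictates the shape of
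every convergent. So the question of missing convergents does not
arise, and we need neither the degrees of the partial quotients nor
any comparison between the expansions of $h_d(x)$ and $u_d(x)$. In
Section~\ref{sec_bad} we also recover the explicit recurrence
of~\cite[Theorem~2]{BZ2}. The further results of that paper, on the
coefficients of the recurrence and on the numbers $f_d(a)$, are not
treated here.

Our argument has a classical model, the passage from a series $S(x)$
to the odd series $xS(x^2)$, which relates Stieltjes and Jacobi
continued fractions; see the account in~\cite{D}. For orthogonal
polynomials this construction was extended by Chihara~\cite{C} and
by Marcell\'an and Petronilho~\cite{MP}. Their setting corresponds to
$d=2$ and linear partial quotients. Also, an alternation of the same
two factors as ours was found by computer, for another family of
series, by Allombert and Lasjaunias~\cite{AL}. From~\cite{BZ2} we
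take the identities~\eqref{eq_ghu}, their use for transporting
approximations, and the idea of iterating the functional equation in
Lemma~\ref{lem3}. The proofs quote nothing except two basic
properties of continued fractions, (C1) and (C2) below.

\section{Functional continued fractions and the convergents of
$g_d(x)$}\label{sec_cf}

\begin{definition}
For a non-zero $v\in\QQ((x^{-1}))$, the \emph{degree} $\|v\|$ is the
largest exponent of $x$ that occurs in $v$. We put $\|0\|=-\infty$.
The \emph{polynomial part} of $v$ is the unique $a\in\QQ[x]$ with
$\|v-a\|<0$.
\end{definition}

Let $v\in\QQ((x^{-1}))$ be irrational, that is, $v\notin\QQ(x)$. Its
continued fraction $[a_0;a_1,a_2,\ldots]$ is obtained as follows:
$\xi_0=v$, the partial quotient $a_m$ is the polynomial part of
$\xi_m$, and $\xi_{m+1}=1/(\xi_m-a_m)$. The convergents $p_m/q_m$,
$m\ge0$, are given by $(p_{-2},q_{-2})=(0,1)$,
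$(p_{-1},q_{-1})=(1,0)$ and
\begin{equation}\label{eq_rec}
(p_m,q_m)=a_m\,(p_{m-1},q_{m-1})+(p_{m-2},q_{m-2}).
\end{equation}
We use two standard facts, for which see~\cite{vdP}. The second is
Legendre's criterion.
\begin{itemize}
\item[(C1)] The polynomials $p_m$ and $q_m$ are coprime, and
$\|q_m(q_mv-p_m)\|=-\|a_{m+1}\|<0$.
\item[(C2)] If $p$ and $q\ne0$ are coprime polynomials with
$\|q(qv-p)\|<0$, then $(p,q)$ is a non-zero constant multiple of
$(p_t,q_t)$ for some $t\ge0$.
\end{itemize}

The series $f_d$ is irrational. Otherwise $f_d(x)$ and $f_d(x^d)$
would be rational functions with the same order at $x=1$, contrary
to~\eqref{eq_func}. Hence $g_d$, $h_d$ and $u_d$ are irrational too.
From now on $\xi_m,a_m,p_m,q_m$ refer to $g_d$, and the convergents
of any other series $v$ are written $p_{t,v}/q_{t,v}$. Put
$$
A:=x-1,\qquad B:=1+x+\cdots+x^{d-1},\qquad R:=\QQ[x^d],\qquad
K:=\QQ((x^{-d})).
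$$
Both $A$ and $B$ have degree less than $d$, and their product
$AB=x^d-1$ lies in the subring $R$ of the field $K$. We write $AR$
for $\{Ar: r\in R\}$, and similarly $BR$, $AK$, $BK$.
By~\eqref{eq_func} and the relation $u_d=(x-1)h_d$,
\begin{equation}\label{eq_ghu}
g_d(x)=A\,h_d(x^d),\qquad B\,g_d(x)=u_d(x^d).
\end{equation}

\begin{lemma}\label{lem1}
We have $a_m\in AR$ for even $m$ and $a_m\in BR$ for odd $m$.
\end{lemma}

\begin{proof}
Suppose that $\xi_m\in AK$. Write $\xi_m=A(r+s)$ with $r\in R$,
$s\in K$ and $\|s\|\le-d$. Since $\|A\|<d$, the series $As$ has
negative degree. Therefore
$$
a_m=Ar\in AR,\qquad
\xi_{m+1}=\frac1{As}=\frac{B}{(x^d-1)s}\in BK.
$$
With $A$ and $B$ interchanged, this shows that $\xi_m\in BK$ implies
$a_m\in BR$ and $\xi_{m+1}\in AK$. As $\xi_0\in AK$
by~\eqref{eq_ghu}, the lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem2}
The pair $(p_m,q_m)$ lies in $AR\times R$ for even $m$ and in
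$R\times BR$ for odd $m$.
\end{lemma}

\begin{proof}
This is true for $m=-2$ and $m=-1$. Since $AB\in R$, multiplication
by an element of $AR$ sends $R\times BR$ into $AR\times R$, and
multiplication by an element of $BR$ sends $AR\times R$ into
$R\times BR$. Both sets are closed under addition, so
Lemma~\ref{lem1} and~\eqref{eq_rec} give the inductive step.
\end{proof}

We can now prove the main theorem, which is~\cite[Theorem~1]{BZ2}.

\begin{theorem}[Badziahin and Zorin]\label{th1}
Let $d\ge2$ and $m\ge0$, and let $p_m/q_m$ be the $m$-th convergent
of $g_d(x)$.
\begin{enumerate}
\item For odd $m$ there is an index $t\ge0$ such that
$$
\frac{p_m(x)}{q_m(x)}=
\frac{p_{t,u_d}(x^d)}{(1+x+\cdots+x^{d-1})\,q_{t,u_d}(x^d)}
\quad\mbox{and}\quad (x-1)\nmid p_{t,u_d}(x).
$$
\item For even $m$ there is an index $t\ge0$ such that
$$
\frac{p_m(x)}{q_m(x)}=
\frac{(x-1)\,p_{t,h_d}(x^d)}{q_{t,h_d}(x^d)}
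\quad\mbox{and}\quad (x-1)\nmid q_{t,h_d}(x).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem2} there are $P,Q\in\QQ[x]$, $Q\ne0$, with
\begin{equation}\label{eq_shape}
(p_m,q_m)=
\begin{cases}
\bigl(P(x^d),\,B\,Q(x^d)\bigr)&\mbox{for odd }m,\\
\bigl(A\,P(x^d),\,Q(x^d)\bigr)&\mbox{for even }m.
\end{cases}
\end{equation}
Since $p_m$ and $q_m$ are coprime, so are $P$ and $Q$. For the same
reason $(x-1)\nmid P$ for odd $m$ and $(x-1)\nmid Q$ for even $m$,
because the substitution $x\mapsto x^d$ turns $x-1$ into $AB$.

Next, \eqref{eq_ghu} and~\eqref{eq_shape} give
\begin{equation}\label{eq_error}
q_m(q_mg_d-p_m)=
\begin{cases}
B\,E(x^d),\ \mbox{ where }E=Q(Qu_d-P),&\mbox{for odd }m,\\
A\,E(x^d),\ \mbox{ where }E=Q(Qh_d-P),&\mbox{for even }m.
\end{cases}
\end{equation}
The left hand side has negative degree by~(C1), and $A$, $B$ are
non-zero polynomials. Hence $\|E\|<0$. By~(C2), for some $t$ the pair
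$(P,Q)$ is a non-zero constant multiple of $(p_{t,u_d},q_{t,u_d})$ or
of $(p_{t,h_d},q_{t,h_d})$ respectively.
\end{proof}

{\noindent\bf Remark.} The index $t=0$ can occur only for $m\le1$.
Indeed, for $m\ge2$ Lemma~\ref{lem1} gives
$\|q_m\|\ge\|a_1\|+\|a_2\|\ge d$, so $Q$ is not constant.

\medskip

{\noindent\bf Remark.} Apart from irrationality, the infinite product
entered the proof only through~\eqref{eq_ghu}. So Theorem~\ref{th1}
remains true when $h_d$ is replaced by any irrational series $h$, and
$g_d$, $u_d$ by $(x-1)h(x^d)$, $(x-1)h(x)$.

\section{The badly approximable case}\label{sec_bad}

An irrational series $v$ is \emph{badly approximable} if the degrees
of its partial quotients do not exceed some constant $C\ge1$. In that
case
\begin{equation}\label{eq_bad}
\|q(qv-p)\|\ge-C\qquad\mbox{for all }p,q\in\QQ[x],\ q\ne0.
\end{equation}
For coprime $p$ and $q$ this follows from (C1) and (C2), and a common
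factor can only increase the left hand side. It is known that $f_d$
is badly approximable exactly when $d=2$ or $d=3$,
see~\cite{AMP,BZ1,BZ2}, but we do not use this.

\begin{lemma}\label{lem3}
Suppose that $f_d$ is badly approximable. Then the partial quotients
of $g_d$ satisfy $\|a_{m+1}\|\le d-1$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Let $n\ge1$ and $N=d^n$. Iterating~\eqref{eq_func} we get
$$
f_d(x)=M(x)\,g_d(x^N),\qquad
M(x):=x^{(d-1)N}\prod_{j=0}^{n-1}(1-x^{-d^j}).
$$
Here $M$ is a polynomial of degree $(d-1)N$, because
$1+d+\cdots+d^{n-1}<N$. For $p=M(x)p_m(x^N)$ and $q=q_m(x^N)$,
property~(C1) gives
$$
\|q(qf_d-p)\|=N\,(d-1-\|a_{m+1}\|).
$$
By~\eqref{eq_bad} this is bounded below as $n\to\infty$, so the
bracket is non-negative.
\end{proof}

Together with Lemma~\ref{lem1}, this bound determines the partial
quotients up to constant factors, and we
obtain~\cite[Theorem~2]{BZ2}.

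\begin{theorem}[Badziahin and Zorin]\label{th2}
Suppose that $f_d$ is badly approximable, and let $\hat q_m$ be the
monic polynomial proportional to $q_m$. Then
$\hat q_1=1+x+\cdots+x^{d-1}$, $\hat q_2=x^d+1$, and there are
non-zero rational numbers $\beta_m$ such that for all $k\ge1$
\begin{align*}
\hat q_{2k+1}&=(1+x+\cdots+x^{d-1})\,\hat q_{2k}
+\beta_{2k+1}\,\hat q_{2k-1},\\
\hat q_{2k+2}&=(x-1)\,\hat q_{2k+1}+\beta_{2k+2}\,\hat q_{2k}.
\end{align*}
\end{theorem}

\begin{proof}
A non-constant element of $R$ has degree at least $d$. So by
Lemmata~\ref{lem1} and~\ref{lem3}, for each $m\ge1$ there is a
non-zero $\lambda_m\in\QQ$ such that $a_m=\lambda_mB$ if $m$ is odd
and $a_m=\lambda_mA$ if $m$ is even. The leading coefficient of $q_m$
is $\lambda_1\cdots\lambda_m$. Dividing~\eqref{eq_rec} by it, we
obtain the stated recurrences, with
$\beta_m=1/(\lambda_{m-1}\lambda_m)$.

It remains to find the initial values. We have $a_0=0$ and
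$u_d(x)=1-2x^{-1}+\cdots$, so~\eqref{eq_ghu} gives
$\xi_1=B/u_d(x^d)=B\,(1+2x^{-d}+\cdots)$. Thus $a_1=B$, and $\xi_2$
has leading term $x/2$, whence $a_2=A/2$. Therefore $q_1=B$ and
$q_2=AB/2+1=(x^d+1)/2$.
\end{proof}

\end{document}
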